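\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Existence of Forward Energy Flux\\
in Elastic-Wave Turbulence of F\"oppl-von K\'arm\'an Equation:\\
Statistically-Steady States and Exact Energy Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A forward flux of the total energy, so far observed numerically or derived under an assumption of steadiness, is proved to exist for the randomly forced F\"oppl-von K\'arm\'an (FvK) equation. The undamped range of wavenumbers may be arbitrarily wide, and the force arbitrarily strong. In a spectrally truncated periodic plate, the long-time mean flux is strictly positive unless all the forced wavenumber vectors are parallel. In a simply supported plate, and in a periodic plate with fourfold symmetry, statistically-steady states exist, and the time-averaged flux converges to the input power from every initial state. For these two plates the convergence is uniform in the truncation when the dissipation grows fast enough with the wavenumber. If their edges are held in the plane, steady states exist also without truncation, and the flux survives the vanishing limit of a sufficiently steep dissipation. Neither weak nonlinearity nor a closure is used.
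\end{abstract}

\maketitle

\section{Introduction}

The picture of an energy cascade rests on a balance: the energy supplied at large scales is carried to small scales by the nonlinear interactions and is dissipated there. When the large scales have no dissipation of their own, this balance is a property of the nonlinearity that has to be demonstrated. The energy might instead accumulate at the large scales, and the flux would then be smaller than the input, or zero.

In hydrodynamic turbulence, the four-fifths law has been proved under the hypothesis that the product of the viscosity and the mean energy vanishes with the viscosity~\cite{BCPW}. This hypothesis is called weak anomalous dissipation. Similar sufficient conditions are known for the nonlinear Schr\"odinger equation~\cite{B24}, and unconditional results for a shell model~\cite{FGV} and for passive scalars~\cite{BBP}. The problem in which finitely many modes are left undamped was studied by Elgindi, Hu and \v{S}ver\'ak~\cite{EHS}. Bedrossian and Liss~\cite{BL} constructed steady states of the truncated Navier-Stokes equation with four undamped degrees of freedom. Bedrossian \textit{et al.}~\cite{BBCL} allowed any fraction below two thirds of the modes to be undamped, but for a generic quadratic nonlinearity and not for a prescribed one. Both results are finite-dimensional.

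In elastic-wave turbulence~\cite{DJR}, Yokoyama and Takaoka~\cite{YT14} assigned the stretching energy to single wavenumbers by means of the Airy stress potential. They thereby obtained a conservative total-energy flux, and found it positive and constant in their simulation. They later examined the individual triad transfers numerically~\cite{YT17}. D\"uring and Krstulovic~\cite{DK} derived the corresponding K\'arm\'an-Howarth-Monin relation and an analogue of the four-fifths law, called the 1-law. That law assumes a steady state with a finite flux, and they left open whether the flux persists as the dissipation recedes. These works show how to measure the flux, but their identities do not show that it is nonzero.

A proof faces two difficulties. First, a superposition of waves with parallel wavenumber vectors has no Gaussian curvature and excites no new wavenumber, however large its amplitude. We call such a field \emph{unidirectional}. If the force and the initial state are unidirectional along a common line, the energy never leaves the undamped modes. Second, the dissipation acts on the momentum, so it does not detect a static deformation at small scales.

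In this paper, we prove that the flux of Ref.~\cite{YT14} is forward, and we determine its value when a symmetry excludes unidirectional fields. Section~\ref{sec:form} formulates the problem. The results are stated and derived in Sec.~\ref{sec:res}, and their scope is discussed in the last section. Three technical steps are given in the appendices.

\section{Formulation}
\label{sec:form}

\subsection{Governing equation, external force and dissipation}

The density, Young's modulus and the period of the plate are set to unity, so that $\bm k\in(2\pi\mathbb Z)^2$. The displacement $\zeta$ and the momentum $p$ are real, have zero mean, and obey
\begin{subequations}
\label{eq:fvk}
\begin{align}
d\zeta_{\bm k}&=p_{\bm k}\,dt,\qquad
dp_{\bm k}=-\bigl[\omega_k^2\zeta_{\bm k}+\mathcal N_{\bm k}(\zeta)+\gamma_kp_{\bm k}\bigr]dt+\sum_jf_{j\bm k}\,dW_j,\\
\mathcal N_{\bm k}(\zeta)&=-\{\zeta,\chi\}_{\bm k}+\theta\,(\bm k\cdot\Sigma\bm k)\,\zeta_{\bm k},\qquad
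\chi_{\bm k}=-\frac{\{\zeta,\zeta\}_{\bm k}}{2k^4},\\
\{f,g\}_{\bm k}&=\sum_{\bm k_1+\bm k_2=\bm k}|\bm k_1\times\bm k_2|^2f_{\bm k_1}g_{\bm k_2}.
\end{align}
\end{subequations}
Here $k=|\bm k|$, $\chi_{\bm0}=0$, and $\omega_k=\beta k^2$ with $\beta>0$.

The case $\theta=0$ is the equation of Refs.~\cite{YT14,DK}, in which the plate contracts freely. The case $\theta=1$ describes edges held in the plane, i.e., a periodic in-plane displacement. It includes the mean stress
\[
\Sigma=\frac{(1-\sigma)e+\sigma(\mathrm{tr}\,e)I}{1-\sigma^2},\qquad
e=\frac12\int\nabla\zeta\otimes\nabla\zeta\,d\bm x,
\]
where $\sigma\in(-1,1)$ is the Poisson ratio. Both cases are covered unless $\theta$ is specified.

As in Ref.~\cite{DK}, the force is white in time and the dissipation acts on $p$. The $W_j$ are finitely many independent Brownian motions, and the real fields $f_j$ contain only wavenumbers $0<k\le k_f$. We assume $\gamma_k\ge0$ for all $k$, and $\gamma_k>0$ for $k>k_d$, where $k_d\ge k_f$ is arbitrary. The dissipation is called \emph{localized} if $\gamma_k=0$ for $k\le k_d$.

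We retain the modes of $\zeta$, $p$ and $\mathcal N$ with $|k_x|,|k_y|\le k_{\max}$, where
\begin{equation}
k_{\max}\ge3k_d.
\label{eq:cut}
\end{equation}
The potential $\chi$ is not truncated, as in the aliasing-free scheme of Ref.~\cite{YT14}.

We speak of the \emph{periodic plate} when no symmetry is imposed. We speak of a \emph{symmetric plate} when $\zeta$, $p$ and the $f_j$ are all odd in both $x$ and $y$, or are all invariant under the rotation by $\pi/2$. Equation~(\ref{eq:fvk}) preserves both classes. The first is a simply supported square plate with straight, shear-free edges. In either class, every nonzero field contains two nonparallel wavenumber vectors.

\subsection{Hamiltonian and energy flux}

Following Ref.~\cite{YT14}, the Hamiltonian is written as a sum of nonnegative terms:
\[
\mathcal H=\sum_{\bm k}E_{\bm k},\qquad
E_{\bm k}=\tfrac12\bigl(|p_{\bm k}|^2+\omega_k^2|\zeta_{\bm k}|^2+k^4|\chi_{\bm k}|^2\bigr)\quad(\bm k\ne\bm0),\qquad
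E_{\bm0}=\tfrac\theta2\,\Sigma:e.
\]
Thus $\mathcal H=\|p\|^2/2+V$, where $V=V_{\rm b}+V_{\rm s}$ consists of the bending and stretching energies. The $L^2$ norm and inner product are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$.

The stretching energy is the squared norm of a symmetric bilinear map:
\begin{equation}
V_{\rm s}=\tfrac12\|\mathcal B(\zeta,\zeta)\|^2,\qquad
(\mathcal N(\zeta),g)=2\bigl(\mathcal B(\zeta,\zeta),\mathcal B(\zeta,g)\bigr).
\label{eq:B}
\end{equation}
Here $\mathcal B(f,g)=\frac12\Delta^{-1}\{f,g\}$, supplemented for $\theta=1$ by three components linear in $\int\nabla f\otimes\nabla g\,d\bm x$. Since $|\bm k_1\times\bm k_2|^2\le|\bm k_1+\bm k_2|^2k_1k_2$, Young's convolution inequality gives
\begin{equation}
\|\mathcal B(f,g)\|\le C\|\nabla f\|\,\|g\|_*,\qquad \|g\|_*=\sum_{\bm k}k|g_{\bm k}|.
\label{eq:Bbound}
\end{equation}

Let $T_{\bm k}$ be the rate of change of $E_{\bm k}$ without the force and the dissipation. The total-energy flux of Ref.~\cite{YT14} is
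\[
\Pi(k)=-\sum_{|\bm k'|\le k}T_{\bm k'}.
\]

Let $\Gamma$ be the multiplication by $\gamma_k$, and $\partial_j$ the derivative with respect to $p$ in the direction $f_j$. The generator of Eq.~(\ref{eq:fvk}) is
\[
\mathcal L=(p,\partial_\zeta)-(V'(\zeta)+\Gamma p,\partial_p)+\tfrac12\sum_j\partial_j^2,
\]
where $V'$ is the gradient of $V$. With the input power $\varepsilon=\frac12\sum_j\|f_j\|^2>0$ and the dissipation rate $D=(p,\Gamma p)$, we have
\begin{equation}
\mathcal L\mathcal H=\varepsilon-D,\qquad
\mathcal LE_{\le k}=\varepsilon-\Pi(k)-D_{\le k}\quad(k\ge k_f).
\label{eq:budget}
\end{equation}
The subscript restricts a sum to $|\bm k'|\le k$. Moreover $\sum_j(\partial_j\mathcal H)^2\le4\varepsilon\mathcal H$. Solutions from bounded initial data are therefore global, have finite moments, and satisfy $\langle\mathcal H(t)\rangle\le\langle\mathcal H(0)\rangle+\varepsilon t$.

We write $\mu_t(F)=t^{-1}\int_0^t\langle F\rangle\,dt'$, and regard $\mu_t$ as a probability distribution of $(\zeta,p)$. It\^o's formula gives
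\begin{equation}
\mu_t(\mathcal LF)=t^{-1}\bigl[\langle F\rangle\bigr]_0^t.
\label{eq:ito}
\end{equation}
For localized dissipation and $k_f\le k\le k_d$, it follows that
\begin{equation}
\mu_t(\Pi(k))=\varepsilon-t^{-1}\bigl[\langle E_{\le k}\rangle\bigr]_0^t
=\mu_t(D)+t^{-1}\bigl[\langle\mathcal H-E_{\le k}\rangle\bigr]_0^t.
\label{eq:meanflux}
\end{equation}

\section{Results}
\label{sec:res}

We will establish the following three statements.

\textbf{(I)} \emph{Consider the periodic plate with localized dissipation. Suppose that the forced wavenumber vectors are not all parallel, and that the initial state has a smooth, compactly supported probability density. Then there is $c>0$ such that}
\begin{equation}
c\le\liminf_{t\to\infty}\mu_t(\Pi(k))\le\limsup_{t\to\infty}\mu_t(\Pi(k))\le\varepsilon
\qquad(k_f\le k\le k_d).
\label{eq:I}
\end{equation}

\textbf{(II)} \emph{A symmetric plate has a statistically-steady state. In every such state $\langle e^{a\mathcal H}\rangle<\infty$ for some $a>0$. For localized dissipation and $k_f\le k\le k_d$,}
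\begin{equation}
\langle\Pi(k)\rangle=\varepsilon\ \ \text{in every steady state},\qquad
\mu_t(\Pi(k))=\varepsilon+O(t^{-1})\ \ \text{from every initial state}.
\label{eq:II}
\end{equation}

\textbf{(III)} \emph{For a symmetric plate, the flux persists in the following limits.}

(a) \emph{Let $\theta=1$, and let the dissipation be localized with $\sum_{|\bm k|>k_d}k^2/\gamma_k<\infty$ on the whole lattice; an example is $\gamma_k=\nu k^8$ for $k>k_d$. Then the untruncated equation has a stationary weak solution with finite mean energy and mean flux $\varepsilon$ throughout $k_f\le k\le k_d$.}

(b) \emph{Let $\theta=1$ and $\gamma_k=\nu\hat\gamma(k)$, where the fixed positive increasing function $\hat\gamma$ grows sufficiently fast. As $\nu\to0$ and $k_{\max}\to\infty$ at arbitrary rates, the steady states satisfy $\nu\langle\mathcal H\rangle\to0$, and $\langle\Pi(k)\rangle\to\varepsilon$ for every $k\ge k_f$.}

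(c) \emph{Let $\theta=0$, and let the dissipation be localized and grow sufficiently fast beyond $3k_d$. For a plate started from rest, $\mu_t(\Pi(k))=\varepsilon+O(t^{-1/4})$ for $k_f\le k\le k_d$, uniformly in $k_{\max}$.}

As in Refs.~\cite{RT,BL}, we start from the conservative equation that dominates at large energy. Here it is
\begin{equation}
\zeta''=-\mathcal N(\zeta),
\label{eq:fast}
\end{equation}
where the primes are derivatives with respect to a rescaled time $s$. It is invariant under $\zeta(s)\to A\zeta(As)$. We therefore give $\zeta$ the weight 1 and $p=\zeta'$ the weight 2. A polynomial has weight $d$ if the rescaling multiplies it by $A^d$.

\subsection{Solutions confined to small wavenumbers}
\label{sec:rigid}

We allow complex fields, treating $\zeta_{\bm k}$ and $\zeta_{-\bm k}$ as independent and extending $\mathcal N$ as a polynomial. Local solutions of Eq.~(\ref{eq:fast}) are analytic in $s$. The support of a solution is the set of modes that do not vanish identically.

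\emph{A solution of Eq.~(\ref{eq:fast}) supported in $k\le k_d$ is unidirectional.} To show this, we examine extreme modes, as was done for the Euler equation in Ref.~\cite{EHS}. Choose a linear function $\lambda(\bm k)$ that is one-to-one on the lattice and positive somewhere on the support. Let $\bm a$ maximize $\lambda$ on the support. Suppose that the support contains vectors not parallel to $\bm a$, and let $\bm b$ maximize $\lambda$ among them.

A nonparallel pair has at least one member not parallel to $\bm a$. Hence $\bm a+\bm b$ is the highest mode of $\chi$ with respect to $\lambda$, and only the pair $\bm a,\bm b$ produces it. In turn, only $\zeta_{\bm a}$ and $\chi_{\bm a+\bm b}$ contribute to
\begin{equation}
-\{\zeta,\chi\}_{2\bm a+\bm b}
=\frac{|\bm a\times\bm b|^4}{|\bm a+\bm b|^4}\,\zeta_{\bm a}^2\,\zeta_{\bm b}\not\equiv0.
\label{eq:extreme}
\end{equation}
The mode $2\bm a+\bm b$ is retained, by Eq.~(\ref{eq:cut}). It lies outside the support, because it is not parallel to $\bm a$ and $\lambda(2\bm a+\bm b)>\lambda(\bm b)$. Both $\zeta''$ and the mean-stress term thus vanish at this mode, which contradicts Eq.~(\ref{eq:extreme}).

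The same argument applies to the linearized equation
\begin{equation}
\eta''=-\mathcal N'(\zeta)\eta,
\label{eq:lin}
\end{equation}
where $\mathcal N'$ is the Jacobian. \emph{If $\zeta\not\equiv0$ and $\eta$ are both supported in $k\le k_d$, then $\eta$ is supported on the line of $\zeta$.} Indeed, $\chi=0$ for the unidirectional $\zeta$. Let $\bm b$ be the highest mode of $\eta$ off the line. Then $\eta_{2\bm a+\bm b}\equiv0$, whereas $(\mathcal N'(\zeta)\eta)_{2\bm a+\bm b}$ is given by Eq.~(\ref{eq:extreme}) with $\eta_{\bm b}$ in place of $\zeta_{\bm b}$.

The mode $\bm a+\bm b$ also yields two static facts for fields with finitely many modes. The bracket $\{\zeta,\zeta\}$ vanishes only for unidirectional $\zeta$. For unidirectional $Z\ne0$, the bracket $\{Z,\eta\}$ vanishes only if $\eta$ is supported on the line of $Z$.

Complex fields were admitted for the sake of the following \emph{finiteness principle}, which will deal with the static deformation. \emph{Let $\mathcal Y$ be the common complex zero set of polynomials in $(z,c)$, each of definite weight, all the variables having positive weights. If $(z,0)\in\mathcal Y$ implies $z=0$, then for each $c$ only finitely many $z$ satisfy $(z,c)\in\mathcal Y$.}

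Suppose that these $z$ were unbounded. Rescaling them to unit size sends $c$ to zero, and a subsequence converges to $(z,0)\in\mathcal Y$ with $z\ne0$. The set is therefore bounded, and a bounded algebraic subset of $\mathbb C^n$ is finite~\cite{Chirka}.

Below, $P$ projects onto $k\le k_d$ and $Q=1-P$. We write $u=P\zeta$, $v=Pp$ and $w=Q\zeta$.

\subsection{Forward flux in periodic plate}
\label{sec:periodic}

We prove (I); constants in this subsection may depend on all the parameters. By Eq.~(\ref{eq:meanflux}) and $E_{\bm k}\ge0$, it suffices to show $\liminf\mu_t(D)>0$. Assume instead that $\mu_{t_n}(D)\to0$ for some $t_n\to\infty$, and abbreviate $\mu_{t_n}$ to $\mu_n$.

First, the energy must diverge. Equation~(\ref{eq:budget}) and the bound following it give
\[
\mathcal L(1+\mathcal H)^{3/4}\ge\tfrac38\varepsilon(1+\mathcal H)^{-1/4}-D.
\]
The average of the left-hand side is $O(t_n^{-1/4})$, so $\mathcal H\to\infty$ in probability under $\mu_n$. The same then holds for $A=(\|\zeta\|^4+\|p\|^2)^{1/4}$. The normalized state $y=(\zeta/A,p/A^2)$ lies in a compact set. Along a subsequence its distribution converges, and we denote the support of the limit by $\mathcal S$.

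Second, a small kick along a forced direction cannot reach the damped modes. For the solution with initial state $x=(\zeta,p)$ and noise $W$, put
\[
M(x,W)=\sup_{0<t\le1}\frac1t\int_0^t\|Qp\|\,dt'.
\]
Draw $x$ from $\mu_n$, independently of $W$. The Markov property and the one-sided Hardy-Littlewood maximal inequality in time give
\[
\Pr(M>h)\le\frac1{ht_n}\int_0^{t_n+1}\langle\|Qp\|\rangle\,dt
\le\frac Ch\bigl[\mu_n(D)^{1/2}+t_n^{-1/2}\bigr].
\]
Thus $M(x,W)/h_n\to0$ in probability for a suitable sequence $h_n\to0$.

Appendix~\ref{app:entropy} shows that the shift $p\to p+hf_j$ changes $\mu_n$ by at most $C|h|$ in total variation. Therefore $M(x_j,W)/h_n\to0$ in probability also for the kicked states $x_j=(\zeta,p+h_nf_j)$.

Fix $y_0\in\mathcal S$. The event $\sup_{t\le1}|W|\le1$ has a fixed positive probability and is independent of $x$. We can thus select states and noise paths in this event along which $y\to y_0$, $A\to\infty$, and all the above values of $M$ are $o(h_n)$.

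On $0\le s\le1$, the rescaled displacement $A^{-1}\zeta(s/A)$ and its derivative converge to the solution of Eq.~(\ref{eq:fast}) starting from $y_0$. The kicked displacement $\zeta_j$ has the same limit. The noise cancels in the quotient $Ah_n^{-1}(\zeta_j-\zeta)(s/A)$. This quotient converges, with its derivative, to the solution $\eta_j$ of Eq.~(\ref{eq:lin}) with $\eta_j(0)=0$ and $\eta_j'(0)=f_j$. Its derivative is $(p_j-p)/h_n$, so the bounds on $M$ at $t=1/A$ imply
\begin{equation}
Q\zeta'\equiv0,\qquad Q\eta_j'\equiv0\quad\text{for all }j.
\label{eq:blind}
\end{equation}

Let $\mathcal Y$ be the set of complex initial data for which Eq.~(\ref{eq:blind}) holds. It is defined by the Taylor coefficients in $s$, which are polynomials of definite weight, and we have shown $\mathcal S\subset\mathcal Y$.

At a point of $\mathcal Y$ with $w=0$, both $\zeta$ and the $\eta_j$ stay in $k\le k_d$. If $\zeta\not\equiv0$, Sec.~\ref{sec:rigid} puts all the $f_j$ on one line, contrary to the hypothesis. The origin is thus the only such point. By the finiteness principle, $\mathcal Y$ has finitely many points for each $w$.

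Third, the points of $\mathcal S$ are static. Let $\mathcal X$ be the derivative along Eq.~(\ref{eq:fast}), and let $F$ be a real polynomial of weight $d$ vanishing on $\mathcal S$. The function
\[
G=F\,(\mathcal XF)\,(1+A^4)^{-(d+1)/2}
\]
is bounded, and so is $\mathcal LG$. The operator $\mathcal X$ raises the weight by one, while $\mathcal L-\mathcal X$ does not raise it. Consequently,
\[
\mathcal LG=[\mathcal XF(y)]^2+O(|F(y)|)+o(1)\qquad(A\to\infty).
\]
Equation~(\ref{eq:ito}) then shows that $\mathcal XF$ vanishes on $\mathcal S$, and by induction so does every $\mathcal X^mF$.

By analyticity, the trajectory from a point of $\mathcal S$ remains in $\mathcal Y$. It keeps $w$ fixed, so it moves continuously in a finite set and is constant. Hence $p=0$ and $4V_{\rm s}=(\zeta,\mathcal N(\zeta))=0$ on $\mathcal S$.

For $\theta=1$ this forces $\zeta=0$, contradicting the normalization of $y$. For $\theta=0$, the set $\mathcal S$ consists of static unidirectional fields with $w\ne0$. Appendix~\ref{app:static} shows that their restoring force cannot be balanced, which is again a contradiction. This proves Eq.~(\ref{eq:I}).

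\subsection{Energy budget in symmetric plates}
\label{sec:sym}

We now bound the whole energy by the dissipation. Define
\[
\Lambda=(1+\mathcal H+\|\nabla\zeta\|^4)^{1/4},\qquad r=\|Qp\|_*,\qquad
\tau(k)=\sum_{|\bm k'|>k}\frac{k'^2}{\gamma_{k'}},
\]
where the sum is over the retained modes. With $\tau=\tau(k_d)$, the Cauchy-Schwarz inequality gives $r^2\le\tau D$.

The constants $C$, $C_\delta$ and those in $O(\cdot)$ may depend on $k_d$, $\varepsilon$, $\beta$, $\sigma$ and an upper bound of $\gamma_k$ in $k\le3k_d$. Up to Eq.~(\ref{eq:master}), they do not depend on $k_{\max}$ or on the other $\gamma_k$.

Let $Q_3$ project onto $k_d<k\le3k_d$, and expand the cubic force as
\[
(P+Q_3)\mathcal N(u+w)=\mathcal N(u)+c_1(u,u)+c_2u+c_3\equiv\mathcal R(u,c).
\]
The tensor $c_i$ has degree $i$ in $w$, and the number of its entries is independent of $k_{\max}$. By Eq.~(\ref{eq:B}), the entries are sums of inner products of two factors $\mathcal B(\cdot,\cdot)$, whose arguments are $w$ or fixed modes. Equation~(\ref{eq:Bbound}), together with $\mathcal B(w,w)=\mathcal B(\zeta,\zeta)-\mathcal B(2w+u,u)$ and $\dot w=Qp$, gives
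\begin{equation}
c_i=O(\Lambda^i),\qquad \dot c_i=O(\Lambda^{i-1}r).
\label{eq:c}
\end{equation}

Regard $c_i$ for the moment as a free complex variable of weight $i$. Let $\mathcal X$ now be the derivative along
\[
u'=v,\qquad v'=-P\mathcal R(u,c),\qquad c'=0.
\]
Put $G_3=-Q_3\mathcal R$ and $G_{n+1}=\mathcal XG_n$ for $n\ge3$. Then $G_n$ has weight $n$, and the common zero set of the $G_n$ is invariant under this flow.

A trajectory in this set with $c=0$ solves Eq.~(\ref{eq:fast}) and is supported in $k\le k_d$. It is unidirectional, and hence zero by the symmetry. By the finiteness principle the zero set is finite for each $c$, so every trajectory in it is constant. Thus \emph{the $G_n$ vanish simultaneously only where $v=0$}.

By Eq.~(\ref{eq:c}), the point $(u/\Lambda,v/\Lambda^2,c_i/\Lambda^i)$ stays in a fixed compact set. On the part where $\|v\|^2/\Lambda^4\ge\delta/2$, finitely many $G_n$ have a sum of squares bounded away from zero. For every $\delta>0$ there are therefore $m$ and $C_\delta$ such that
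\begin{equation}
\|v\|^2\le\frac\delta2\Lambda^4+C_\delta\sum_{n=3}^mg_n^2,\qquad g_n=\|G_n\|\Lambda^{2-n}.
\label{eq:compact}
\end{equation}

To estimate the $g_n$, we use mixed terms of the kind familiar from hypocoercivity~\cite{Villani}. Put $G_2=Q_3p$, so that $g_2\le r$. For $n\ge2$, Eqs.~(\ref{eq:fvk}) and (\ref{eq:c}) give
\[
G_n=O(\Lambda^n),\qquad \partial_jG_n=O(\Lambda^{n-2}),\qquad
\mathcal LG_n=G_{n+1}+O(\Lambda^n+\Lambda^{n-1}r).
\]
The first error comes from the bending, the dissipation and the noise, and the second from $\dot c$. Since $\|\nabla p\|\le k_d\|v\|+r$, we also have, for any fixed $\alpha$,
\[
\partial_j\Lambda^\alpha=O(\Lambda^{\alpha-2}),\qquad
\mathcal L\Lambda^\alpha=O(\Lambda^{\alpha+1}+\Lambda^{\alpha-1}r+\Lambda^{\alpha-4}D).
\]
For $\Phi_n=(G_n,G_{n+1})\Lambda^{2-2n}$, the product rule then yields
\[
\mathcal L\Phi_n=g_{n+1}^2+O(\Lambda^2g_n+\Lambda^3+\Lambda^2r+D).
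\]
By Young's inequality, for every $\delta'>0$,
\[
g_{n+1}^2\le\mathcal L\Phi_n+\delta'\Lambda^4+C_{\delta'}(g_n^2+1+r^2+D).
\]

We use this to eliminate $g_m,g_{m-1},\dots,g_3$ successively from Eq.~(\ref{eq:compact}). At each step $\delta'$ is chosen so that at most $\delta\Lambda^4/(2m)$ is added. The result is
\begin{equation}
\|v\|^2\le\delta\Lambda^4+\mathcal L\Phi+C_\delta(1+r^2+D),
\label{eq:v}
\end{equation}
where $\Phi$ is a linear combination of the $\Phi_n$. In particular, $|\Phi|\le C_\delta\Lambda^3$ and $|\partial_j\Phi|\le C_\delta\Lambda$.

The potential energy is controlled by the virial $\Psi=(\zeta,p)+\frac12(\zeta,\Gamma\zeta)$, for which
\[
\mathcal L\Psi=\|p\|^2-2V_{\rm b}-4V_{\rm s}\le2\|p\|^2-2\mathcal H.
\]
Combining this with Eq.~(\ref{eq:v}) and $\|p\|^2\le\|v\|^2+r^2$, we obtain the central inequality
\begin{equation}
\mathcal H\le\delta\Lambda^4+\mathcal L\Xi+C_\delta\bigl[1+(1+\tau)D\bigr],\qquad \Xi=\Phi-\tfrac12\Psi.
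\label{eq:master}
\end{equation}

Next, $\|\nabla\zeta\|^4\le\kappa V_{\rm s}$ for some $\kappa$. For $\theta=1$ this follows from $E_{\bm0}$ alone, with $\kappa$ independent of $k_{\max}$. For $\theta=0$ it holds at each $k_{\max}$, because the quartic form $V_{\rm s}$ is positive on nonzero symmetric fields by Sec.~\ref{sec:rigid}.

Take $\delta=1/(2+2\kappa)$, so that $\delta\Lambda^4\le(1+\mathcal H)/2$. Put $U=B(1+\tau)(1+\mathcal H)-2\Xi$ with a sufficiently large constant $B$. The dissipation in $\mathcal L\mathcal H$ then absorbs that in Eq.~(\ref{eq:master}), and
\begin{equation}
U\ge1+\mathcal H,\qquad \mathcal LU\le C(1+\tau)-\mathcal H.
\label{eq:lyap}
\end{equation}
The constant $C$ depends on $k_{\max}$ only through $\kappa$.

At fixed parameters, both $U$ and $\sum_j(\partial_jU)^2$ are bounded by multiples of $1+\mathcal H$. For small $a>0$ there is thus a constant $C'$ such that
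\[
\mathcal Le^{aU}=ae^{aU}\Bigl[\mathcal LU+\frac a2\sum_j(\partial_jU)^2\Bigr]\le C'-e^{aU}.
\]
It follows that $\langle e^{aU(t)}\rangle\le e^{-t}e^{aU(0)}+C'$.

The distributions $\mu_t$ are therefore tight, and their limit points are steady states by the Krylov-Bogoliubov argument. In any steady state, applying the bound to $\min(e^{aU},R)$ and letting $t\to\infty$ and then $R\to\infty$ gives $\langle e^{aU}\rangle\le C'$. All polynomials, including $\Pi(k)$, are thus integrable. Equation~(\ref{eq:meanflux}) now proves (II). Averaging Eq.~(\ref{eq:lyap}) also gives
\begin{equation}
\langle\mathcal H\rangle\le C(1+\tau)\qquad\text{in every steady state}.
\label{eq:energy}
\end{equation}

As a consequence, the 1-law holds with an explicit error. Let $\theta=0$ and let the dissipation be localized. Write $\delta_{\bm\ell}$ for the increment over $\bm\ell$, and $\bm J_{[f,g]}=(f_yg_{xy}-f_xg_{yy},\,f_xg_{xy}-f_yg_{xx})$. With the average taken also over space, the identity of Ref.~\cite{DK} reads
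\[
\tfrac12\nabla_{\bm\ell}\cdot\langle\bm J_{[\delta_{\bm\ell}\chi,\delta_{\bm\ell}\zeta]}\,\delta_{\bm\ell}p\rangle
=\sum_{\bm k}\langle T_{\bm k}\rangle\cos(\bm k\cdot\bm\ell).
\]
Let $S(\ell)$ be the angular mean of the radial component of the averaged vector on the left. Integration over a disk gives $S(\ell)=\ell\sum_{\bm k}\langle T_{\bm k}\rangle\,2J_1(k\ell)/(k\ell)$.

In a steady state, $\langle T_{\bm k}\rangle=\gamma_k\langle|p_{\bm k}|^2\rangle-\frac12\sum_j|f_{j\bm k}|^2$, and each of the two parts sums to $\varepsilon$. The Bessel function satisfies $0\le1-2J_1(x)/x\le x^2/8$ and $|J_1|\le1$. Hence
\begin{equation}
\left|\frac{S(\ell)}{\varepsilon\ell}+1\right|\le\frac{(k_f\ell)^2}8+\frac2{k_d\ell}.
\end{equation}

\subsection{Limits of large resolution and small dissipation}

For $\theta=1$, the constant in Eq.~(\ref{eq:energy}) is independent of $k_{\max}$. Statement (IIIa) then follows by compactness, as shown in Appendix~\ref{app:limit}.

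For (IIIb), all the modes are damped, so $k_d$ may be taken to be any integer $n\ge k_f$. Once $k_{\max}\ge3n$ and $\nu\hat\gamma(3n)\le1$, Eq.~(\ref{eq:energy}) gives
\[
\nu\langle\mathcal H\rangle\le C_n\nu+C_n\sum_{|\bm k|>n}\frac{k^2}{\hat\gamma(k)}.
\]
The constant $C_n$ is independent of $\nu$, $\hat\gamma$ and $k_{\max}$. The growth required of $\hat\gamma$ is that the last term, summed over the whole lattice, tends to zero as $n\to\infty$.

Taking the limit in $\nu$ and $k_{\max}$ first, and then $n\to\infty$, we find $\nu\langle\mathcal H\rangle\to0$. This is the weak anomalous dissipation. By Eq.~(\ref{eq:budget}),
\[
0\le\varepsilon-\langle\Pi(k)\rangle=\langle D_{\le k}\rangle\le2\hat\gamma(k)\,\nu\langle\mathcal H\rangle\to0.
\]

For (IIIc), fix $\gamma_k$ in $k\le3k_d$. Let $\tau(\cdot)$ be summed over the whole lattice, and require $\tau(3k_d)\le1$. Let $\zeta^>$ be the part of $\zeta$ with $k>n$. The positivity of $V_{\rm s}$ on the symmetric fields with $k\le n$, together with Eq.~(\ref{eq:Bbound}), gives
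\[
\Lambda^4\le\kappa_n\bigl(1+\mathcal H+\|\zeta^>\|_*^4\bigr),
\]
with $\kappa_n$ independent of $k_{\max}$.

Starting from rest, $\|\zeta^>(t)\|_*^2\le\tau(n)\,t\int_0^tD\,dt'$. The integral is at most $\varepsilon t$ plus a martingale of variance at most $2\varepsilon^2t^2$. Hence $\langle\|\zeta^>\|_*^4\rangle\le3\varepsilon^2$ as long as $\tau(n)\le t^{-2}$.

We average Eq.~(\ref{eq:master}) with $\delta=1/(2\kappa_n)$, using $\Xi\le C_\delta\Lambda^4$, $\mu_t(D)\le\varepsilon$ and $\langle\mathcal H(t)\rangle\le\varepsilon t$. This gives
\[
\mu_t(\mathcal H)\le B_n\qquad\text{for }1\le t\le\tau(n)^{-1/2}.
\]
The $B_n$ are independent of $k_{\max}$ and of the dissipation beyond $3k_d$, and may be taken to increase to infinity. Since $\langle\mathcal H\rangle$ starts from zero and grows at a rate at most $\varepsilon$, we have $\langle\mathcal H(t)\rangle^2\le2\varepsilon t\,\mu_t(\mathcal H)$.

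The growth required of the dissipation is $\tau(n)\le B_{n+1}^{-4}$ for large $n$. For large $t$, choose $n$ with $B_n^2\le t<B_{n+1}^2$. Equation~(\ref{eq:meanflux}) then gives
\[
0\le\varepsilon-\mu_t(\Pi(k))\le\langle\mathcal H(t)\rangle/t\le\sqrt{2\varepsilon}\,t^{-1/4},
\]
which proves (IIIc).

\section{Concluding remark}

In this paper, the forward energy flux observed in Refs.~\cite{YT14,DK} has been derived from the randomly forced FvK equation. Two nonparallel extreme modes $\bm a$ and $\bm b$ always drive the new mode $2\bm a+\bm b$, and a static deformation at small scales cannot cancel this transfer along a moving trajectory. The flux in the periodic plate is therefore strictly positive. In symmetric plates it equals the input power, and the steadiness assumed in the earlier exact relations is a consequence of the dynamics.

The force treated here is white in time, whereas Ref.~\cite{YT14} fixed the amplitudes of the forced modes and damped the complex amplitudes. For the periodic plate without symmetry, we have proved positivity at each truncation, but not equality with $\varepsilon$. Part of the input might be stored in a growing unidirectional wave.

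The constants were obtained by compactness, so the growth required in (IIIb) and (IIIc) is not explicit. The limit $\nu\to0$ for a fixed power law $\nu k^\alpha$ remains open. Finally, the proofs determine neither the spectrum nor the locality of the transfer, and they are compatible with the nonlocal transfer reported in Ref.~\cite{YT17}.

\appendix

\section{Smoothness of time-averaged distribution along forced directions}
\label{app:entropy}

We use the standard entropy balance of Langevin dynamics; entropy production was applied to the heat flux in oscillator chains in Ref.~\cite{EPR}. Let $\varrho$ be the probability density at time $t$, and put $I_j=\int(\partial_j\varrho)^2/\varrho$. The Hamiltonian flow preserves volume, so the Fokker-Planck equation gives
\[
-\frac d{dt}\int\varrho\ln\varrho=\frac12\sum_jI_j-\mathrm{tr}\,\Gamma.
\]
The initial entropy is finite. The second moment of $(\zeta,p)$ is $O(1+t)$, so comparison with a Gaussian bounds the entropy above by $C\ln(2+t)$. Thus $t^{-1}\int_0^tI_j\,dt'\le C$ for $t\ge1$.

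A shift by $hf_j$ changes $\varrho$ in $L^1$ by at most $|h|\int|\partial_j\varrho|\le|h|I_j^{1/2}$. Averaging in time, it changes $\mu_t$ by at most $C|h|$.

To justify the integrations by parts, first multiply $V_{\rm s}$ by a smooth nonnegative cutoff equal to one for $\|\zeta\|\le R$. The drift is then linear up to a term with bounded derivatives of all orders, and $\varrho$ is smooth and rapidly decreasing. The energy identity and $V\ge V_{\rm b}$ remain valid, so $C$ is independent of $R$ for large $R$. The modified and original solutions coincide until $\|\zeta\|$ reaches $R$. The bound therefore survives as $R\to\infty$.

\section{Exclusion of static unidirectional states}
\label{app:static}

We complete Sec.~\ref{sec:periodic} for $\theta=0$. Rescale the fields in $\mathcal S$ to $\|w\|=1$, and call the resulting compact set $\mathcal S'$. It has finitely many points for each $w$. Under $\mu_n$, $\|w\|\to\infty$ and $\zeta/\|w\|$ approaches $\mathcal S'$ in probability.

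Fix $Z\in\mathcal S'$. Write $\zeta=\|w\|(Z+\xi+\eta)$, where $\xi$ is supported on the line of $Z$ and $\eta$ off it, and suppose $\|\xi+\eta\|\le2\rho$. Then
\[
\mathcal B(\zeta,Z)=\|w\|\,\mathcal B(Z,\eta),\qquad
\mathcal B(\zeta,\zeta)=\|w\|^2\bigl[2\mathcal B(Z,\eta)+O(\rho\|\eta\|)\bigr].
\]
By Sec.~\ref{sec:rigid}, $\|\mathcal B(Z,\eta)\|$ is bounded below by a positive multiple of $\|\eta\|$. Equation~(\ref{eq:B}) thus gives $\|w\|(Z,\mathcal N(\zeta))=[2+O(\rho)]V_{\rm s}$. The corresponding bending term is $[2+O(\rho)]V_{\rm b}$. For small $\rho$, therefore,
\begin{equation}
\|w\|\,(Z,V'(\zeta))\ge V.
\label{eq:restore}
\end{equation}

Reduce $\rho$ until no other point of $\mathcal S'$ with the same $w$ lies within distance $2\rho$ of $Z$. Put $\phi=\phi_1(u/\|w\|)\,\phi_2(w/\|w\|)$ with smooth nonnegative $\phi_1$ and $\phi_2$. The function $\phi_1$ equals one within $\rho/2$ of $PZ$ and vanishes beyond $\rho$. The function $\phi_2$ equals one near $QZ$ and vanishes beyond $\rho$. By compactness, its support can be taken so small that $\phi_2\nabla\phi_1=0$ on $\mathcal S'$.

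Let $\psi\ge0$ be smooth, vanish near zero, and satisfy $\psi(x)=x$ for $x\ge1$. The function
\[
F=\frac{\psi(\|w\|)\,\phi\,(Z,p)}{1+\mathcal H}
\]
is bounded, because $\|w\|\|p\|\le C\mathcal H$. Differentiation gives
\[
\mathcal LF=-\frac{\psi\phi\,(Z,V'(\zeta))}{1+\mathcal H}
+O\Bigl(|\phi_2\nabla\phi_1|+\|Qp\|+\frac{1+D}{1+\mathcal H}\Bigr).
\]
The first error comes from $\dot u$, the second from $\dot w$ and the damping, and the third from the denominator. All three have averages tending to zero under $\mu_n$.

Equations~(\ref{eq:ito}) and (\ref{eq:restore}) imply that $\phi V/(1+\mathcal H)\to0$ in probability. Finitely many such $\phi$ have a sum of at least one near $\mathcal S'$. Hence $\mu_n(V/(1+\mathcal H))\to0$.

Finally, Eq.~(\ref{eq:ito}) for the bounded function $(\zeta,p)/(1+\mathcal H)$ gives
\[
\mu_n\left(\frac{\|p\|^2-2V_{\rm b}-4V_{\rm s}}{1+\mathcal H}\right)\to0.
\]
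Therefore $\mu_n(\mathcal H/(1+\mathcal H))\to0$, which contradicts $\mathcal H\to\infty$.

\section{Stationary solution without truncation}
\label{app:limit}

We follow the usual construction of stationary martingale solutions~\cite{FG}. Under the hypotheses of (IIIa), take stationary solutions with $k_{\max}\to\infty$. Equation~(\ref{eq:energy}), the energy identity and Doob's inequality bound $\langle\sup_{t'\le t}\mathcal H\rangle$ uniformly in $k_{\max}$ for each $t$.

By Eqs.~(\ref{eq:B}) and (\ref{eq:Bbound}), the drift of each Fourier coefficient is bounded by a function of $\mathcal H$. The laws of the coefficient paths are thus tight. By Skorokhod's theorem, a subsequence can be realized so that the coefficients and the noises converge almost surely, locally uniformly in time, with locally bounded energy.

The embedding $H^2\subset W^{1,4}$ is compact, so $\zeta$ converges in $W^{1,4}$. The map $\mathcal B$ is continuous on that space, since
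\[
\{f,g\}=\partial_x\partial_y(f_xg_y+f_yg_x)-\partial_x^2(f_yg_y)-\partial_y^2(f_xg_x).
\]
Each $\mathcal N_{\bm k}$ therefore converges. The limit is stationary and satisfies Eq.~(\ref{eq:fvk}) for every $\bm k$. Its mean energy is finite by Fatou's lemma.

The bilinear forms defining $\chi_{\bm k}$ and $e$ are bounded on $H^2\times L^2$, so the chain rule applies to them. It\^o's formula for the finite sum $E_{\le k}$, with stationarity, then gives $\langle\int_0^t\Pi(k)\,dt'\rangle=\varepsilon t$ for every $t$ and $k_f\le k\le k_d$. This is the mean flux asserted in (IIIa).

\end{document}
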